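\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline\partial}

\title[Weighted estimates for $\overline\partial$ on singular spaces]
{A short proof of weighted $L^2$ estimates for $\overline\partial$ on a
complex space with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W05, 32C15, 32L20}
\keywords{Cauchy--Riemann equation, singular Stein space, Nakano positivity}

\begin{document}

\begin{abstract}
Forn\ae ss, \O vrelid and Vassiliadou solved the $\dbar$-equation on singular
Stein spaces for data that vanish to high order along the singularities. We
deduce their theorem from one application of the standard $L^2$ existence
theorem, with an explicit weight. The resulting estimate holds on the whole
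domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced Stein space of pure dimension $n$, let
$A\supset X_{\rm sing}$ be a nowhere dense analytic subset, and let
$\Omega\subset\subset X$ be a Stein open set. Write
$\Omega^*=\Omega\setminus A$. We fix an Oka--Weil neighborhood $X_0$ of the
holomorphic hull of $\overline\Omega$ and regard it as a closed subvariety of a
polydisk $P\subset\C^L$. Norms of forms and the volume element $dV$ on
$\Omega^*$ are taken with respect to $\omega=i\partial\dbar|z|^2$, and $d_A$ is
the Euclidean distance to $A\cap X_0$ (with $d_A=1$ if this set is empty). Put
$$
\|u\|^2_{N,\Omega}=\int_{\Omega^*}|u|^2\,d_A^{-N}\,dV .
$$
The operator $\dbar$ is understood in the sense of distributions on the
manifold $\Omega^*$. We shall prove:

\begin{theorem}\label{main}
There is an integer $a\ge1$ with the following property. Let $N_0\ge0$ and
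$N=a(N_0+2^n)$. For every $\dbar$-closed $(p,q)$-form $f$ on $\Omega^*$ with
$q>0$ and $\|f\|_{N,\Omega}<\infty$, there is
$v\in L^{2,\rm loc}_{p,q-1}(\Omega^*)$ such that
$$
\dbar v=f,\qquad \|v\|_{N_0,\Omega}\le C\,\|f\|_{N,\Omega},
$$
where $C$ does not depend on $f$.
\end{theorem}

This contains the main theorem of Forn\ae ss, \O vrelid and Vassiliadou
\cite[Theorem 1.1]{FOV}, in which $\|v\|_{N_0,\Omega'}$ is controlled only for
$\Omega'\subset\subset\Omega$, and the solution that satisfies the estimate may
depend on $\Omega'$. It also contains \cite[Corollary 1.2]{FOV}, where an
estimate on all of $\Omega$ is obtained under additional hypotheses, among them
that $A\cap\overline\Omega$ is finite and avoids $b\Omega$.

The proof in \cite{FOV} uses resolution of singularities, Grauert's direct image
theorem, a descending induction on cohomological degree and the open mapping
theorem. Its authors remark that they had not found a proof by $L^2$ methods.
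\O vrelid and Vassiliadou \cite{OV} extended that argument beyond the Stein
case. Andersson and Samuelsson \cite[Theorem 1.7]{AS} gave a second proof, for
$(0,q)$-forms and $A=X_{\rm sing}$, which also covers other Lebesgue exponents.
It rests on Koppelman formulas built from the residue current of a free
resolution of $\mathcal O_X$.

Our proof takes place on $\Omega^*$ and needs none of these tools. A
$(p,q)$-form is the same thing as an $(n,q)$-form with values in
$E=\Lambda^{n-p}T\Omega^*$, so the only obstacle to the $L^2$ method is the
negative curvature of $E$, which can blow up along $A$. But $E$ is the kernel of
a holomorphic matrix defined on all of $P$, and the minors of that matrix
compensate for the curvature:

\begin{proposition}\label{key}
Let $M$ be a complex manifold, $V,W$ finite dimensional Hermitian spaces, and
$G:M\to\operatorname{Hom}(V,W)$ a holomorphic map of constant rank $s$. Let
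$\Phi$ be the sum of the squared moduli of the $s\times s$ minors of $G$ in
orthonormal bases ($\Phi=1$ if $s=0$). Let $r$ be the rank of the bundle
$E=\ker G\subset M\times V$. Then the metric $|\cdot|_V^2\,\Phi^{-r}$ on $E$ is
Nakano semipositive.
\end{proposition}

In our situation $\Phi$ is bounded below by a power of $d_A$. The factor
$\Phi^{-r}$ therefore costs only a fixed order of vanishing, and
Theorem~\ref{main} follows.

\medskip
\noindent{\bf Remark.} The ingredients are classical, and our contribution is to
combine them for this problem. Proposition~\ref{key} is a variant of Skoda's
curvature inequality for the kernel of a bundle morphism \cite{Sk}; we prove it
directly. Jacobian minors serve to control the Ricci curvature of an embedded
manifold in Demailly \cite{D85}. Closest in method is the work of Prezelj
\cite{Pr1,Pr2} on conic neighborhoods of $1$-convex manifolds. There a weight
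with polynomial poles replaces a twist by the determinant bundle, in order to
reach Nakano positivity and solve $\dbar$ for $(p,q)$-forms. For $p=n$, the use
of complete K\"ahler metrics on the regular locus is well established; see
\cite{PS,Se}.

\medskip
Section 2 contains the proof of Proposition~\ref{key}. In Section 3 we write down
the weights and compare them with $d_A$. Theorem~\ref{main} is proved in
Section 4, and Section 5 records two extensions.

\section{Proof of Proposition \ref{key}}

We first recall how curvature is computed (see \cite[Chapters V and VII]{D}).
Let $e_1,\dots,e_r$ be a holomorphic frame of a Hermitian bundle $E$ whose Gram
matrix $H_{\lambda\mu}=\langle e_\lambda,e_\mu\rangle$ satisfies $H(x)=I$ and
$dH(x)=0$. The curvature $i\Theta(E)$ at $x$ corresponds to the Hermitian form
$$
\theta(\tau)=-\sum_{\lambda,\mu}\partial\dbar H_{\lambda\mu}
(\xi_\lambda,\overline{\xi_\mu}),\qquad
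\tau=\sum_\lambda\xi_\lambda\otimes e_\lambda\in T_xM\otimes E_x .
$$
Inequalities in the sense of Nakano are inequalities between such forms.
Multiplying the metric by $e^{-\varphi}$ adds
$i\partial\dbar\varphi\otimes{\rm Id}_E$ to the curvature. So we must show that,
for the metric induced by $V$,
\begin{equation}\label{goal}
-\theta(\tau)\le r\sum_\lambda\partial\dbar\log\Phi\,
(\xi_\lambda,\overline{\xi_\lambda}).
\end{equation}
This is trivial if $r=0$ or $s=0$, so assume $r,s\ge1$.

The function $\Phi$ is the squared Hilbert--Schmidt norm of $\Lambda^sG$, and
hence does not depend on the orthonormal bases. Given $x\in M$, we may thus take
$V=\C^r\oplus\C^s$ with $E_x=\C^r\oplus0$. The matrix $Q$ formed by the last $s$
columns of $G$ has rank $s$ near $x$, so its columns span the image of $G$
there. By Cramer's rule,
$$
G=Q\cdot(-B,\ I_s)
$$
near $x$, where $B$ is a holomorphic $s\times r$ matrix with $B(x)=0$. Let
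$b_1,\dots,b_r$ be the columns of $B$. We express both sides of \eqref{goal} in
terms of these.

If $\varepsilon_1,\dots,\varepsilon_r$ is the standard basis of $\C^r$, then
$e_\lambda=(\varepsilon_\lambda,b_\lambda)$ is a holomorphic frame of $E$ with
$H_{\lambda\mu}=\delta_{\lambda\mu}+\langle b_\lambda,b_\mu\rangle$. By the
Cauchy--Schwarz inequality, at $x$ we have
\begin{equation}\label{left}
-\theta(\tau)=\Big|\sum_\lambda db_\lambda(\xi_\lambda)\Big|^2
\le r\sum_\lambda|db_\lambda(\xi_\lambda)|^2 .
\end{equation}

The $s\times s$ minors of $G$ are exactly the products of an $s\times s$ minor of
$Q$ and one of $(-B,\ I_s)$. Hence $\Phi=\Phi_1\Phi_2$, where $\Phi_1$ and
$\Phi_2$ are the corresponding sums for these two matrices. The function
$\log\Phi_1$ is plurisubharmonic, since $\Phi_1$ is a sum of squared moduli of
holomorphic functions. Up to sign, the $s\times s$ minors of $(-B,\ I_s)$ are
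$1$, the entries of $B$, and the minors of $B$ of order at least two. Therefore
$\log\Phi_2=\sum_\mu|b_\mu|^2+O(|B|^4)$, and at $x$ we get
\begin{equation}\label{right}
\partial\dbar\log\Phi\,(\xi,\overline\xi)\ge\sum_\mu|db_\mu(\xi)|^2,
\qquad\xi\in T_xM .
\end{equation}
Take $\xi=\xi_\lambda$ in \eqref{right}, keep only the term $\mu=\lambda$, and
sum over $\lambda$. Together with \eqref{left}, this gives \eqref{goal}. \qed

\section{Pointwise estimates for the weights}

Choose a polydisk $P'$ with $\overline\Omega\subset P'\subset\subset P$. By
Cartan's Theorem A, there are finite tuples $h=(h_1,\dots,h_k)$ and
$g=(g_1,\dots,g_l)$ of holomorphic functions on $P$ that generate, at every point
of $P'$, the ideal sheaves of $X_0$ and of $A\cap X_0$ respectively. We scale $g$
so that $|g|^2\le e^{-1}$ on $P'$.

For $0\le p\le n$ and $z\in P$, let $V=\Lambda^{n-p}\C^L$ and define
$$
G(z):V\to(\Lambda^{n-p-1}\C^L)^{k},\qquad
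G(z)w=\big(dh_1(z)\lrcorner\,w,\ \dots,\ dh_k(z)\lrcorner\,w\big),
$$
where $\lrcorner$ is contraction ($G=0$ if $p=n$). If
$z\in(X_0\cap P')\setminus A$, then $z$ is a regular point, and the $dh_j(z)$
span the annihilator of $T_zX$. Expanding $w$ by means of a basis of $\C^L$ that
extends a basis of $T_zX$, we see that
\begin{equation}\label{kernel}
\ker G(z)=\Lambda^{n-p}T_zX .
\end{equation}
This kernel has dimension $r=\binom np\le2^n$, so $G$ has rank $s=\dim V-r$ at
all such points. Let $\Phi$ be the sum of the squared moduli of the $s\times s$
minors of $G$. It is real analytic on $P$ and positive on
$(X_0\cap P')\setminus A$.

\begin{lemma}\label{compare}
There are constants $c,C>0$ and an integer $a\ge1$ such that on $\Omega^*$, for
all $0\le p\le n$,
$$
c\,d_A^{\,a}\le|g|\le C\,d_A,\qquad c\,d_A^{\,a}\le\Phi\le C .
$$
\end{lemma}

\begin{proof}
The upper bounds hold because $\Phi$ and $g$ are bounded on $P'$, and $g$ is
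Lipschitz there and vanishes on $A$. For the lower bounds we use the \L ojasiewicz
inequality \cite[Chapter IV, Theorem 4.1]{M}: if $F$ is real analytic on an open
set $U\subset\mathbb R^d$, with zero set $Z\ne\emptyset$, and $K\subset U$ is
compact, then $|F|\ge c\operatorname{dist}(\cdot,Z)^m$ on $K$ for some $c,m>0$.

Take $U=P'$, $K=\overline\Omega$, and $F=|g|^2$ or $F=|h|^2+\Phi$. In both cases
$Z\subset A\cap X_0$, so $F\ge c\,d_A^{\,m}$ on $K$; this is also true if $Z$ is
empty. Now $h=0$ on $K$, and since $d_A$ is bounded on $K$, one large exponent
$a$ serves for all of these finitely many inequalities.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the $L^2$ existence theorem of H\"ormander and Andreotti--Vesentini in the
following standard form, due to Demailly (\cite[Th\'eor\`eme 4.1]{D82}, or
\cite[Chapter VIII, Theorem 6.1]{D}).

\begin{theorem}\label{L2}
Let $M$ be an $n$-dimensional complex manifold that admits a complete K\"ahler
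metric, and let $\omega$ be any K\"ahler form on $M$. Let $E$ be a Hermitian
holomorphic vector bundle with $i\Theta(E)\ge\omega\otimes{\rm Id}_E$ in the
sense of Nakano. If $f$ is a square integrable, $\dbar$-closed, $E$-valued
$(n,q)$-form with $q\ge1$, then $f=\dbar v$ for an $E$-valued $(n,q-1)$-form $v$
with
$$
\int_M|v|^2\,dV\le\frac1q\int_M|f|^2\,dV .
$$
Here norms and volume are defined by $\omega$ and the metric of $E$.
\end{theorem}

The constant is universal, so $M$ need not be connected. The completeness
hypothesis is supplied by a well-known construction (compare \cite{D82,PS}).

\begin{lemma}\label{complete}
The manifold $\Omega^*$ admits a complete K\"ahler metric.
\end{lemma}

\begin{proof}
Being Stein, $\Omega$ has a smooth plurisubharmonic exhaustion function
$\rho\ge0$ \cite{Na}. On $\Omega^*$ put $\sigma=\log(-\log|g|^2)\ge0$. Since
$-e^\sigma=\log|g|^2$ is plurisubharmonic, we have
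$-i\partial\dbar\sigma\ge i\partial\sigma\wedge\dbar\sigma$. Hence
$$
\widehat\omega:=\omega+i\partial\dbar(\rho^2-\sigma)\ \ge\
\omega+2i\partial\rho\wedge\dbar\rho+i\partial\sigma\wedge\dbar\sigma .
$$
Thus $\widehat\omega$ is a K\"ahler form for which the exhaustion function
$\rho+\sigma$ of $\Omega^*$ has bounded gradient. It is therefore complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=\Lambda^{n-p}T\Omega^*$. Contraction
$\Lambda^nT^*\Omega^*\otimes E\to\Lambda^pT^*\Omega^*$ is a holomorphic
isomorphism, and it is isometric, as one sees in an orthonormal basis. It
identifies $(p,q)$-forms with $E$-valued $(n,q)$-forms, preserving pointwise
norms and, up to sign, the operator $\dbar$. Multiply the metric of $E$ by
$e^{-\varphi}$, where $\varphi$ is the smooth function on $\Omega^*$ given by
$$
\varphi=r\log\Phi+N_0\log|g|+|z|^2 .
$$
By \eqref{kernel} and Proposition~\ref{key}, the first term makes $E$ Nakano
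semipositive. The second term is plurisubharmonic, and the third adds
$\omega\otimes{\rm Id}_E$ to the curvature. In view of Lemma~\ref{complete},
Theorem~\ref{L2} applies to this metric.

Take $a$ from Lemma~\ref{compare} and $N=a(N_0+2^n)$. Since $r\le2^n$, and $|z|$
and $d_A$ are bounded on $\Omega$, that lemma gives constants $c_1,C_1>0$ with
$$
c_1\,d_A^{-N_0}\le e^{-\varphi}\le C_1\,d_A^{-N}\qquad\text{on }\Omega^* .
$$
So if $\dbar f=0$ and $\|f\|_{N,\Omega}<\infty$, Theorem~\ref{L2} yields
$v\in L^{2,\rm loc}_{p,q-1}(\Omega^*)$ with $\dbar v=f$ and
$$
c_1\|v\|^2_{N_0,\Omega}\le\int_{\Omega^*}|v|^2e^{-\varphi}\,dV
\le\int_{\Omega^*}|f|^2e^{-\varphi}\,dV\le C_1\|f\|^2_{N,\Omega}.
$$
This is the required estimate.
\end{proof}

\section{Generalizations}

The solution can be chosen to depend linearly on $f$: take the one that minimizes
$\int_{\Omega^*}|v|^2e^{-\varphi}\,dV$.

Theorem~\ref{main} also holds, with the same $N$, for forms with values in a
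Hermitian holomorphic vector bundle on $X$. By Cartan's Theorems A and B, such a
bundle is a holomorphic direct summand of a trivial bundle over a relatively
compact Stein neighborhood of $\overline\Omega$. One solves componentwise and
projects; both the inclusion and the projection are bounded on
$\overline\Omega$.

\end{document}
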